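\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}

\begin{document}

\title{Stochastic matching has a 1.998-approximation\\ and no approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2010 Adamczyk showed that the greedy algorithm is a 2-approximation for
stochastic matching with patience. For general graphs this factor has not been
improved since. We give a polynomial-time 1.998-approximation for all graphs,
probabilities and patience numbers. We also show that the factor cannot be
brought arbitrarily close to 1 unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even
when patience is unlimited.
\end{abstract}

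\section{Introduction}

An instance of stochastic matching consists of a simple graph $G=(V,E)$, a
probability $p_e\in(0,1]$ for each edge, and a positive integer $t_\alpha$, the
\emph{patience}, for each vertex. An algorithm \emph{probes} edges one at a
time. A probe of $e$ succeeds with probability $p_e$, independently of all other
probes. After a success, $e$ joins the matching and its endpoints leave the
graph. After a failure, $e$ is deleted and each endpoint loses one unit of
patience. A vertex with no patience left also leaves the graph. We want to
maximize the expected size of the matching, and we compare with the best
adaptive algorithm, whose running time is not restricted.

The greedy algorithm always probes an edge of the largest probability. It is a
2-approximation \cite{Ada}, and a path with three edges of probability 1 shows
that it is no better. We prove that a different algorithm achieves the factor
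1.998 (Theorem~\ref{thm:main}). The strongest improvement one could ask for is
an approximation scheme, and we rule this out (Theorem~\ref{thm:hard}). So the
best polynomial-time factor lies strictly between 1 and 2, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. We do not determine it, and we do not expect
either of our constants to be close to it.

\subsection{Motivation \cite{Chen}}

\paragraph{Kidney exchange}
A vertex is a patient together with a willing but incompatible donor. Cheap tests
give the probability that two such pairs can swap donors. An expensive test
decides the matter, and a positive result commits both pairs to surgery. Patience
limits the number of tests a patient can wait for.

\paragraph{Online dating}
A vertex is a user and a probe is a date. Users leave when they find a partner or
after too many bad dates. In neither application does the graph have to be
bipartite.

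\subsection{Related work}

Chen et al.\ \cite{Chen} defined the problem and proved the factor 4 for the
greedy algorithm, which Adamczyk \cite{Ada} lowered to 2. Later work
\cite{Bansal,AGM,Brubach,Pollner} rounded linear programs and allowed edge
weights. On general graphs it reached the factor $1/0.395\approx2.53$
\cite{Pollner}, so 2 remained the best bound for the unweighted problem; see the
account in \cite{DGM}.

Factors below 2 are known in special cases. Without patience constraints,
Costello, Tetali and Tripathi \cite{CTT} obtain a $0.573$ fraction of the
optimum. For bipartite graphs with arbitrary patience, Derakhshan, Ghasemi and
MacRury \cite{DGM} recently obtained a $0.58$ fraction. We use their algorithm as
a subroutine.

Hardness is known for related models. Chen et al.\ \cite{Chen} proved NP-hardness
when whole matchings are probed in a limited number of rounds. Hardness of
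approximation holds when vertices arrive online \cite{PPSW,TY}. We know of no
earlier hardness result for the present model, with patience or without it
\cite{MR}.

Several of our tools come from earlier work. Fake probes, and the charging of the
optimum's last probe at a vertex to a failed greedy probe, are taken from
\cite{Ada}. That a poor maximal matching exposes a bipartite structure is
familiar from streaming algorithms \cite{KMM}. Large and small probabilities are
treated separately in \cite{AGM}. Choosing the edges to probe by dependent
rounding \cite{GKPS} goes back to \cite{Bansal}, and scaling up the marginals of
the optimum appears in \cite{CTT}. Lemma~\ref{lem:probe} uses the idea that an
edge's competitors may themselves be blocked \cite{Brubach,Pollner,MMG}.

\section{Preliminaries}

We write $\E ALG$ for the expected size of the matching found by $ALG$, and $OPT$
for a deterministic optimal algorithm. We call $ALG$ a $c$-approximation if
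$\E OPT\le c\cdot\E ALG$. The greedy algorithm, with a fixed rule for ties, is
denoted by $GRD$.

A vertex is \emph{dead} if it is matched or has no patience left. An edge is
\emph{available} if it has not been probed and neither endpoint is dead. We may
toss all coins in advance: in a \emph{realization} each edge $e$ is
\emph{present} with probability $p_e$, independently, and a probe succeeds if the
edge is present.

The following is Theorem~1.1 of \cite{DGM}, specialized to unit weights and a
single action. The fraction proved there is $(1-\varepsilon)(19-67e^{-3})/27$ for
any fixed $\varepsilon>0$, and $(19-67e^{-3})/27>0.5801$.

\begin{thm}[\cite{DGM}]\label{thm:bip}
On bipartite graphs, with arbitrary patience on both sides, there is a randomized
polynomial-time algorithm with expected outcome at least $0.58\,\E OPT$.
\end{thm}

\paragraph{Fake probes}
Fix the states of the edges in some set $F$. Suppose that a rule marks some of
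the probes of $OPT$ outside $F$, each before its result is seen. We can imitate
$OPT$ while really making only the marked probes. For an edge of $F$ we report
its fixed state, and for any other unmarked edge $e$ we report a private coin of
bias $p_e$. The expected outcome equals the expected number of successful marked
probes of $OPT$, conditioned on the states of $F$. This imitation is used only in
the analysis.

\section{Analysis of the algorithm}

\begin{thm}\label{thm:main}
Stochastic matching has a randomized polynomial-time $1.998$-approximation.
\end{thm}

We shall choose at random between $GRD$ and two other algorithms. One of them
beats the factor 2 if much of the optimum is left after $GRD$ has dealt with the
large probabilities. If little is left and $GRD$ gets only about half of the
optimum, then most of the optimum crosses a cut that we can sample. The other
algorithm works on that cut.

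Put
\[
\theta=0.01,\qquad \theta'=0.0099,\qquad\text{so that}\quad \theta'(1+\theta')<\theta .
\]
The probabilities of the edges probed by $GRD$ do not increase over time. Its
\emph{first phase} consists of the probes with probability above $\theta$, and
its \emph{second phase} of those with probability in $(\theta',\theta]$. Let
$GRD_1$ be the greedy algorithm stopped after the first phase.

\subsection{The slack of the greedy algorithm}

Run $OPT$ and $GRD$ on the same realization, and let $M$ be the matching found by
$OPT$. Consider a moment in the run of $GRD$, and a vertex $\alpha$ which $GRD$
has not matched and which has remaining patience $r$. List in order all the edges
that $OPT$ probes at $\alpha$, and strike out those that $GRD$ has already
probed. We say that $\alpha$ \emph{holds} the first $r$ of the remaining edges,
or all of them if there are fewer. A matched vertex holds nothing.

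Initially every probe of $OPT$ is held by both its endpoints. The edges held by
$\alpha$ change only when $GRD$ probes an edge $g$ at $\alpha$, and then $\alpha$
can only \emph{release} edges:
\begin{itemize}
\item if the probe succeeds, $\alpha$ releases everything;
\item if it fails and $\alpha$ holds $g$, then $\alpha$ releases only $g$;
\item if it fails and $\alpha$ does not hold $g$, then $\alpha$ releases its
$r$-th edge, if it has one.
\end{itemize}
An edge held by both endpoints is available to $GRD$. Whether a probe of $OPT$ is
held depends only on the history of $GRD$ and on the earlier probes of $OPT$, and
not on the result of that probe.

We define three numbers.
\begin{itemize}
\item $R$ is the expected number of edges of $M$ that neither endpoint releases
in the first phase.
\item $B$ is the expected number of edges of $M$ that both endpoints release
within the first two phases.
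\item $T$ is the expected number of edges $f\in M$ with $p_f\le\theta'$ whose
first release occurs at a failed probe of the first phase.
\end{itemize}

\begin{lem}\label{lem:slack}
We have $2\,\E GRD\ge\E OPT+\theta'(B+T)$ and $2\,\E GRD_1\ge\E OPT-R$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ releases an edge $f\in M$ when $GRD$ probes an edge $g$ of
probability $p$. We make $\alpha$ pay
\begin{itemize}
\item $p$, if $f\ne g$ and the other endpoint has released $f$ before;
\item $1+\theta'$, if this is the first release of $f$, the probe fails,
$p>\theta$ and $p_f\le\theta'$;
\item $1$ in all other cases.
\end{itemize}
We claim that, given the history of $GRD$ before it probes $g$, each endpoint
$\alpha$ of $g$ pays at most $p$ in expectation at this probe.

Fix the history, and let $r$ be the remaining patience of $\alpha$. The edges not
yet probed by $GRD$ are still independent, with their original probabilities.
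Modify the realization by making $g$ absent, and let $K$ be the list that
$\alpha$ would now hold if $OPT$ were run on the modified realization. Then $K$
is independent of the state of $g$. The true and the modified run of $OPT$ agree
until $OPT$ probes $g$. There are three cases.

\emph{Case 1: $g\in K$.} Then $\alpha$ holds $g$ in the true run too. If $g$ is
present, it is the only edge of $M$ at $\alpha$, and $\alpha$ pays 1. Otherwise
$\alpha$ releases only $g$ and pays nothing. The expected payment is $p$.

\emph{Case 2: $g\notin K$ and $|K|<r$.} Then $OPT$ never probes $g$, and the two
runs are equal. If $g$ is absent, $\alpha$ releases nothing. If $g$ is present,
$\alpha$ pays at most 1. The expected payment is at most $p$.

\emph{Case 3: $g\notin K$ and $|K|=r$.} Let $f$ be the last edge of $K$. Since
$OPT$ probes $f$ without having probed $g$, the vertex $\alpha$ holds $K$ in the
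true run too. The other edges of $K$ have failed, so $\alpha$ pays only if $f$ is
present. Condition on the run of $OPT$ up to its decision to probe $f$. This
determines that we are in Case~3, and whether the other endpoint holds $f$, while
$f$ is still present with probability $p_f$. If the other endpoint has released
$f$, the expected payment is at most $p_f\,p\le p$. Otherwise $f$ is available,
so $p_f\le p$ by the greedy rule. Then the expected payment is at most $p_f$,
except when $p>\theta$ and $p_f\le\theta'$, where it is at most
$\theta'(1+\theta')<p$.

This proves the claim. A probe of probability $p$ gains $p$ in expectation. So
the expected total payment is at most $2\,\E GRD$, and the expected payment in
the first phase is at most $2\,\E GRD_1$.

Every released edge of $M$ collects at least 1, which gives the second
inequality. When $GRD$ ends no edge is available, so every edge of $M$ has been
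released. An edge counted in $T$ collects an extra $\theta'$ at its first
release. An edge counted in $B$ collects at least $\theta'$ from its second
endpoint. This gives the first inequality.
\end{proof}

\subsection{Algorithm for the cut}

The algorithm $ALG_C$ works as follows.
\begin{itemize}
\item Simulate the first two phases of $GRD$ with private coins, probing nothing.
Let $D$ be the set of vertices that are dead at the end of the simulation.
\item Run the algorithm of Theorem~\ref{thm:bip} on the edges between $D$ and
$V\setminus D$, with the original patience numbers.
\end{itemize}

\begin{lem}\label{lem:cut}
$\E ALG_C\ge0.58\,(\E OPT-R-B-T)$.
\end{lem}

\begin{proof}
Consider again $OPT$ and $GRD$ on a common realization. Let $F$ be the set of
edges that $GRD$ probes in the first two phases, and $D$ the set of vertices dead
after them. Call an edge \emph{crossing} if it is not in $F$ and has exactly one
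endpoint in $D$.

Let $f\in M$ be an edge that is not crossing. If $f\in F$, or both its endpoints
are in $D$, then both endpoints have released it, and it is counted in $B$.
Otherwise $f$ is still available after the second phase, so $p_f\le\theta'$. If
$f$ is not counted in $R$, then it was first released in the first phase. That
probe failed, because no endpoint of $f$ is in $D$. So $f$ is counted in $T$.
Hence $M$ has at least $\E OPT-R-B-T$ crossing edges in expectation.

Now fix the history of the first two phases, and imitate $OPT$ with the probes of
crossing edges marked. This is a feasible algorithm for the bipartite instance
defined by $D$. So the optimum of that instance is at least the conditional
expected number of crossing edges of $M$. The history simulated by $ALG_C$ has
the same distribution, and Theorem~\ref{thm:bip} completes the proof.
\end{proof}

\subsection{Algorithm for small probabilities}

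\begin{thm}\label{thm:small}
If $p_e\le\theta$ for all edges, then a randomized polynomial-time algorithm
achieves expected outcome at least $0.52\,\E OPT$.
\end{thm}

Until this theorem is proved, all probabilities are at most $\theta$. We shall
pick a subgraph in which no vertex can exceed its patience, and probe it in
random order.

A \emph{plan} is a vector $q\in[0,1]^E$ such that, for every vertex $\alpha$,
\[
\sum_{e\ni\alpha}q_e\le t_\alpha
\qquad\text{and}\qquad
\Lambda_\alpha:=\sum_{e\ni\alpha}p_eq_e\le\frac43 .
\]
It matters that $\Lambda_\alpha$ may exceed 1. A vertex matched by $OPT$ usually
has patience to spare, and a plan can spend it. Let
\[
\psi(x)=0.315\,x-0.083\,x^2 .
\]

\begin{lem}\label{lem:plan}
There is a plan with $\sum_\alpha\psi(\Lambda_\alpha)\ge0.52\,\E OPT$.
\end{lem}

\begin{proof}
Let $y_e=\pr{OPT\text{ probes }e}$ and $X_\alpha=\sum_{e\ni\alpha}p_ey_e$. Then
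$X_\alpha\le1$ and $\sum_\alpha X_\alpha=2\,\E OPT$.

Fix $\alpha$, and let $\E_\alpha$ denote expectation when all edges at $\alpha$
are made absent. In such a run let $e_1,\dots,e_k$, where $k\le t_\alpha$, be the
probes of $OPT$ at $\alpha$, and let $S_j=\prod_{i<j}(1-p_{e_i})$. Put
$S(e_j)=S_j$, and $S(e)=0$ for the other edges at $\alpha$. Consider a node of
the decision tree of $OPT$ that probes an edge $e\ni\alpha$. Its true probability
is its probability in the modified run multiplied by $S(e)$. Hence
$y_e=\E_\alpha S(e)$. Define
\[
q_e^\alpha=\E_\alpha\min\bigl\{1,\tfrac43S(e)\bigr\},
\qquad
d_\alpha=\sum_{e\ni\alpha}p_e\bigl(\tfrac43y_e-q_e^\alpha\bigr).
\]
Then $y_e\le q_e^\alpha\le\min\{1,\frac43y_e\}$ and
$\sum_{e\ni\alpha}q^\alpha_e\le t_\alpha$. In particular
$d_\alpha\le X_\alpha/3$. Since $p_{e_j}S_j=S_j-S_{j+1}$, we also have
\[
d_\alpha=\E_\alpha\sum_j(S_j-S_{j+1})\Bigl(\frac43-\frac1{S_j}\Bigr)^{+}
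\le\int_0^1\Bigl(\frac43-\frac1s\Bigr)^{+}ds+\frac\theta3
=\frac13-\ln\frac43+\frac1{300}<0.049 .
\]
Here we used that the sum is a Riemann sum with steps at most $\theta$, for a
monotone function with values in $[0,\frac13]$.

For $e=\alpha\beta$ set $q_e=\min\{q^\alpha_e,q^\beta_e\}$. This is a plan with
$X_\alpha\le\Lambda_\alpha\le\frac43X_\alpha$. Also
$\frac43y_e-q_e\le(\frac43y_e-q_e^\alpha)+(\frac43y_e-q_e^\beta)$, and therefore
\begin{equation}\label{eq:total}
\sum_\alpha\Lambda_\alpha\ge\sum_\alpha\bigl(\tfrac43X_\alpha-2d_\alpha\bigr).
\end{equation}
Write $b=0.083$ and $c=0.315-\frac73b>0$. For $X\le1$ and
$X\le\Lambda\le\frac43X$ we have $\Lambda^2\le\frac73X\Lambda-\frac43X^2$, so
\[
\psi(\Lambda)\ge c\Lambda+\tfrac73b(1-X)\Lambda+\tfrac43bX^2
\ge c\Lambda+\tfrac73bX-bX^2 .
\]
We sum this over the vertices and apply (\ref{eq:total}):
\[
\sum_\alpha\psi(\Lambda_\alpha)\ge
\sum_\alpha\Bigl(0.3554\,X_\alpha-0.083\,X_\alpha^2-0.2427\min\{0.049,\;X_\alpha/3\}\Bigr).
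\]
The summand is concave in $X_\alpha$ on each of $[0,0.147]$ and $[0.147,1]$. It
is at least $0.26X_\alpha$ at $0$, $0.147$ and $1$, and hence on all of $[0,1]$.
\end{proof}

For a set of edges $H$, the \emph{load} of $\alpha$ is
$\lambda_\alpha=\sum_{e\in H,\,e\ni\alpha}p_e$. The next lemma is proved in the
Appendix.

\begin{lem}\label{lem:round}
Given a plan $q$, we can sample in polynomial time a set $H\subseteq E$ in which
every vertex $\alpha$ has degree at most $t_\alpha$ and load at most
$\Lambda_\alpha+2\theta$. Moreover $\pr{e\in H}=q_e-\xi_e/3$, where
$0\le\xi_e\le q_e$ and $\sum_{e\ni\alpha}\xi_e\le1$ for every $\alpha$.
\end{lem}

Patience puts no restriction on probing $H$. Give each $e\in H$ an independent
time $\tau_e\in[0,1]\cup\{\infty\}$ with
\[
\pr{\tau_e\le\tau}=(1-e^{-p_e\tau})/p_e\qquad(0\le\tau\le1).
\]
Go through the edges with finite times in order of time, and probe those whose
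endpoints are both unmatched.

\begin{lem}\label{lem:probe}
If all loads in $H$ are at most $1.355$, then the expected outcome of this
procedure is at least
\[
\sum_{\alpha\beta\in H}p_{\alpha\beta}\,\varphi(\lambda_\alpha+\lambda_\beta),
\qquad\text{where}\quad
\varphi(s)=\max\{0.639-0.083s,\;1-0.501s\}.
\]
\end{lem}

\begin{proof}
Say that $e$ \emph{rings} at time $\tau_e$ if it is present. Up to time 1, the
ringing times are independent exponential variables with rates $p_e$. An edge is
taken if both its endpoints are unmatched when it rings. Let $P_e(\tau)$ be the
probability that both endpoints of $e$ are unmatched at time $\tau$. Then
\begin{equation}\label{eq:rate}
\pr{e\text{ is taken by time }\tau}=p_e\int_0^\tau P_e(u)\,du,
\qquad P_e(u)\ge e^{-2.71u}.
\end{equation}
The inequality holds because the endpoints are unmatched if no edge at them has
rung. Both statements are also true for the process on any subgraph of $H$.

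Fix $e=\alpha\beta$ and let $s=s_e=\lambda_\alpha+\lambda_\beta$. For
$\gamma\notin e$ put $c_\gamma=p_{\alpha\gamma}+p_{\beta\gamma}$, where pairs
outside $H$ have probability 0. Let $U_\gamma$ be the time at which $\gamma$ is
matched in the process on $H-\{\alpha,\beta\}$, with $U_\gamma=\infty$ if it is
never matched. In that graph $\gamma$ has load $\lambda_\gamma-c_\gamma$, so
(\ref{eq:rate}) gives
$\pr{U_\gamma\le u}\ge(\lambda_\gamma-c_\gamma)(1-e^{-2.71u})/2.71$. Consequently
\[
\E\min\{\tau,U_\gamma\}\le\tau-(\lambda_\gamma-c_\gamma)J(\tau),
\qquad\text{where}\quad J(\tau)=\int_0^\tau\frac{1-e^{-2.71u}}{2.71}\,du .
\]
The vertices $\alpha$ and $\beta$ are unmatched at time $\tau$ provided that $e$
has not rung and no edge $\alpha\gamma$ or $\beta\gamma$ has rung before
$\min\{\tau,U_\gamma\}$. The ringing times of these edges are independent of the
$U_\gamma$. By Jensen's inequality, and since $p_e+\sum_\gamma c_\gamma\le s$,
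\[
P_e(\tau)\ge e^{-p_e\tau}\,\E\exp\Bigl(-\sum_{\gamma\notin e} c_\gamma\min\{\tau,U_\gamma\}\Bigr)
\ge\exp\bigl(-s\tau+N_eJ(\tau)\bigr),
\]
where $N_e=\sum_{\gamma\notin e}c_\gamma(\lambda_\gamma-c_\gamma)\ge0$.

By $e^x\ge1+x$, the right-hand side is at least
$e^{-2\tau}\bigl(1+(2-s)\tau+N_eJ(\tau)\bigr)$. For $s\le2$ it is also at least
$1-s\tau+e^{-2\tau}N_eJ(\tau)$. Direct integration gives
\[
\int_0^1e^{-2\tau}d\tau=0.43233\ldots,\qquad
\int_0^1\tau e^{-2\tau}d\tau=0.14849\ldots,\qquad
\int_0^1e^{-2\tau}J(\tau)\,d\tau=0.02457\ldots
\]
Therefore
\begin{equation}\label{eq:edge}
\int_0^1P_e(\tau)\,d\tau\ge\max\{0.729-0.1485s_e,\;1-s_e/2\}+0.0245\,N_e .
\end{equation}
This is valid also for $s_e>2$, where the first term of the maximum is the
larger one.

It remains to sum the terms $N_e$. Put
$W_\alpha=\sum_\gamma p_{\alpha\gamma}\lambda_\gamma$. As $c_\gamma\le2\theta$,
\[
N_e=W_\alpha+W_\beta-p_es_e-\sum_{\gamma\notin e} c_\gamma^2\ge W_\alpha+W_\beta-3\theta s_e .
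\]
Moreover
\[
\sum_{\alpha\beta\in H}p_{\alpha\beta}(W_\alpha+W_\beta)=\sum_\alpha\lambda_\alpha W_\alpha
=2\sum_{\alpha\beta\in H}p_{\alpha\beta}\lambda_\alpha\lambda_\beta .
\]
So, when we sum (\ref{eq:edge}) with weights $p_e$, we may replace $0.0245N_e$ by
$0.049\lambda_\alpha\lambda_\beta-0.000735s_e$. The bound on the loads gives
$\lambda_\alpha\lambda_\beta\ge1.355s_e-1.355^2$, which we use with the first
term of the maximum. With the second term we use
$\lambda_\alpha\lambda_\beta\ge0$. This yields $\varphi(s_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Find a plan that maximizes $\sum_\alpha\psi(\Lambda_\alpha)$; this is a convex
quadratic program. Round it by Lemma~\ref{lem:round} and probe $H$ as above. All
loads are at most $\frac43+0.02<1.355$.

For $e=\alpha\beta$ let $\sigma_e=\Lambda_\alpha+\Lambda_\beta$ and
$\ell_e=0.6356-0.083\sigma_e$. The two terms in the definition of $\varphi$ give
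\[
\varphi(\sigma_e+0.04)\ge\ell_e
\qquad\text{and}\qquad
\tfrac23\varphi(\sigma_e+0.04)\ge\ell_e-0.251\sigma_e .
\]
Since $\varphi$ is decreasing, Lemma~\ref{lem:probe} shows that the expected
outcome is at least
\begin{align*}
\sum_ep_e\bigl((q_e-\xi_e)+\tfrac23\xi_e\bigr)\varphi(\sigma_e+0.04)
&\ge\sum_ep_eq_e\ell_e-0.251\sum_ep_e\xi_e\sigma_e\\
&\ge\sum_\alpha\bigl(0.3178\Lambda_\alpha-0.083\Lambda_\alpha^2-0.251\,\theta\Lambda_\alpha\bigr)
\ge\sum_\alpha\psi(\Lambda_\alpha).
\end{align*}
Now apply Lemma~\ref{lem:plan}. The last inequality leaves enough room to sample
the times $\tau_e$ with polynomially many bits.
\end{proof}

We return to general instances. The algorithm $ALG_S$ runs $GRD_1$, with real
probes, and then applies Theorem~\ref{thm:small} to the instance that is left.

\begin{lem}\label{lem:algs}
$\E ALG_S\ge\frac12\E OPT+0.02\,R$.
\end{lem}

\begin{proof}
Fix the history of $GRD_1$. Imitate $OPT$, marking the probes that both endpoints
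hold at the end of the first phase. These edges are available, and their number
at each vertex is at most its remaining patience. So the imitation is feasible
for the remaining instance, whose optimum is thus at least $R$ on average. By
Lemma~\ref{lem:slack},
\[
\E ALG_S\ge\E GRD_1+0.52R\ge\tfrac12(\E OPT-R)+0.52R.\qedhere
\]
\end{proof}

\subsection{Combining $GRD$, $ALG_S$ and $ALG_C$}

Let $ALG$ run $GRD$, $ALG_S$ or $ALG_C$ with probabilities $\frac{118}{148}$,
$\frac{29}{148}$ and $\frac1{148}$ respectively. Lemmas~\ref{lem:slack},
\ref{lem:algs} and~\ref{lem:cut} give
\begin{align*}
148\,\E ALG\ge{}&59\bigl(\E OPT+\theta'(B+T)\bigr)+29\bigl(\tfrac12\E OPT+0.02R\bigr)\\
&+0.58\,(\E OPT-R-B-T)\\
\ge{}&74.08\,\E OPT,
\end{align*}
because $59\theta'>0.58$ and $29\cdot0.02=0.58$. Since $148/74.08<1.998$,
Theorem~\ref{thm:main} follows.\qed

\section{Hardness of approximation}

\begin{thm}\label{thm:hard}
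There is $\varepsilon>0$ such that stochastic matching has no randomized
polynomial-time $(1+\varepsilon)$-approximation, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. This holds even for graphs of maximum degree
$8$ in which the patience of each vertex is at least its degree.
\end{thm}

Minimum vertex cover is APX-hard on cubic graphs \cite{AK}, and a cover of a
cubic graph contains at least half of the vertices. So for some $\delta>0$ it is
NP-hard, given a cubic graph on $n$ vertices, to find a cover of size at most
$k+\delta n$, where $k$ is the minimum size.

Following Karp \cite{Karp}, form a digraph with nodes $v^-,v^+$ and an arc
$(v^-,v^+)$ for each vertex $v$, and arcs $(u^+,v^-)$, $(v^+,u^-)$ for each edge
$uv$. Deleting the arcs $(v^-,v^+)$ of a cover makes it acyclic, so some order of
the nodes has at most $k$ backward arcs. Conversely, each edge $uv$ gives a
directed 4-cycle. So in any order the heads of the backward arcs yield a cover,
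of size at most the number of these arcs.

\paragraph{The instance}
Let $\rho>0$ be a small rational constant. For each node $x$ take vertices
$a_x,b_x,c_x$ and two \emph{heavy} edges $a_xb_x$, $b_xc_x$ of probability
$\rho$. For each arc $(x,y)$ take two \emph{light} edges $b_xa_y$, $b_xc_y$ of
probability $\rho^2$. There are $6n$ vertices, each of degree at most 8. Give
every vertex patience 8.

A path with two heavy edges and one light edge is \emph{critical}. The light edge
$b_xa_y$ lies on three critical paths. It is the middle edge of two of them, and
the third is $b_xa_yb_yc_y$. The same holds with $a_y$ and $c_y$ exchanged. Given
an order $\pi$ of the edges, a critical path is \emph{bad} if its middle edge
precedes its other two edges. Let $\mathrm{bad}(\pi)$ be the number of bad paths.

\begin{lem}\label{lem:order}
Some order has $\mathrm{bad}(\pi)\le k$. From any order $\pi$ we can compute in
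polynomial time a vertex cover of size at most $\mathrm{bad}(\pi)$.
\end{lem}

\begin{proof}
Take an order of the nodes with at most $k$ backward arcs. For each node $y$ in
turn, list the light edges of the forward arcs into $y$, then $a_yb_y$, then
$b_yc_y$. Put the light edges of the backward arcs at the end. A forward arc
gives no bad path, and a backward arc $(x,y)$ gives only $b_xa_yb_yc_y$.

Conversely, given $\pi$, order the nodes by their first heavy edges. Let $(x,y)$
be a backward arc, and suppose by symmetry that $a_yb_y$ precedes $b_yc_y$. Then
it precedes $a_xb_x$ as well. If it also precedes $b_xa_y$, the path
$b_xa_yb_yc_y$ is bad. Otherwise the path $a_xb_xa_yb_y$ is bad. Different arcs
give different paths, so there are at most $\mathrm{bad}(\pi)$ backward arcs.
\end{proof}

Let $\nu$ be the size of a maximum matching among the present edges. Below,
$O(\cdot)$ hides absolute constants.

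\begin{lem}\label{lem:upper}
$\E\nu-\E OPT\le\rho^4k+O(\rho^5n)$.
\end{lem}

\begin{proof}
Probe the available edges in an order with at most $k$ bad paths. We compare the
outcome with $\nu$ on each component of the graph of present edges. A component
with at most three edges causes a loss only if it is a path of three edges whose
middle edge comes first, and then the loss is 1. Critical paths thus contribute
at most $\rho^4k$. Any other path of three edges has at least two light edges, so
it is present with probability at most $\rho^5$.

In a larger component the loss is at most the number of edges, and each edge lies
in a connected subgraph with four edges. Such a subgraph contains a light edge,
so it too is present with probability at most $\rho^5$. As the degrees are
bounded, there are $O(n)$ paths and subgraphs of these kinds.
\end{proof}

\begin{lem}\label{lem:lower}
Let $ALG$ be an algorithm that stops only when no edge is available. Let $\pi$ be
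the random order in which it probes edges, followed by the unprobed edges. Then
\[
\E\nu-\E ALG\ge\rho^4\,\E\,\mathrm{bad}(\pi)-O(\rho^5n).
\]
\end{lem}

\begin{proof}
For a critical path $Q$, let $A_Q$ be the event that all edges outside $Q$ that
touch $Q$ are absent. Then $\pr{A_Q}\ge1-32\rho$. On $A_Q$ the algorithm must
probe some edge of $Q$, and $Q$ is bad exactly when the first such edge is the
middle one. Up to that probe the run does not depend on the edges of $Q$. So the
event ``$A_Q$ holds and $Q$ is bad'' is independent of their states.

If this event occurs and all edges of $Q$ are present, then $Q$ is a component on
which $ALG$ takes one edge instead of two. This has probability at least
$\rho^4(\pr{Q\text{ is bad}}-32\rho)$. Sum over the $O(n)$ critical paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $ALG$ be a polynomial-time $(1+\varepsilon)$-approximation. Further probes
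cannot hurt, so we may assume that it stops only when no edge is available. Since
$\E OPT\le3n$, we have $\E OPT-\E ALG\le3\varepsilon n$. By
Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\E\,\mathrm{bad}(\pi)\le k+O(\rho n)+3\varepsilon\rho^{-4}n .
\]
Choose $\rho$, and then $\varepsilon$, so that this is at most $k+\delta n/3$. We
can sample $\pi$ in polynomial time by simulating $ALG$. By
Lemma~\ref{lem:order} we always have $\mathrm{bad}(\pi)\ge k$, so Markov's
inequality gives $\mathrm{bad}(\pi)\le k+\delta n$ with probability at least
$\frac23$. In that case Lemma~\ref{lem:order} produces a cover of size at most
$k+\delta n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} M.~Adamczyk. Greedy algorithm for stochastic matching is a
2-approximation. arXiv:1007.3036, 2010.

\bibitem{AGM} M.~Adamczyk, F.~Grandoni and J.~Mukherjee. Improved approximation
algorithms for stochastic matching. ESA 2015.

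\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic
graphs. \emph{Theoretical Computer Science} 237, 2000.

\bibitem{Bansal} N.~Bansal, A.~Gupta, J.~Li, J.~Mestre, V.~Nagarajan and
A.~Rudra. When LP is the cure for your matching woes: improved bounds for
stochastic matchings. \emph{Algorithmica} 63, 2012.

\bibitem{Brubach} B.~Brubach, N.~Grammel, W.~Ma, C.~MacRury and A.~Srinivasan.
Improved guarantees for offline stochastic matching via new ordered contention
resolution schemes. arXiv:2106.06892.

\bibitem{Chen} N.~Chen, N.~Immorlica, A.~R.~Karlin, M.~Mahdian and A.~Rudra.
Approximating matches made in heaven. ICALP 2009.

\bibitem{CTT} K.~Costello, P.~Tetali and P.~Tripathi. Stochastic matching with
commitment. ICALP 2012.

\bibitem{DGM} M.~Derakhshan, A.~Ghasemi and C.~MacRury. Approximation algorithms
for action-reward query-commit matching. arXiv:2603.13487, 2026.

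\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{Journal of the ACM} 53, 2006.

\bibitem{Karp} R.~M.~Karp. Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}, 1972.

\bibitem{KMM} C.~Konrad, F.~Magniez and C.~Mathieu. Maximum matching in
semi-streaming with few passes. APPROX 2012.

\bibitem{MMG} C.~MacRury, W.~Ma and N.~Grammel. On (random-order) online
contention resolution schemes for the matching polytope of (bipartite) graphs.
arXiv:2209.07520.

\bibitem{MR} M.~Molinaro and R.~Ravi. The query-commit problem. arXiv:1110.0990.

\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi and D.~Wajc. Online
stochastic max-weight bipartite matching: beyond prophet inequalities. EC 2021.

\bibitem{Pollner} T.~Pollner, M.~Roghani, A.~Saberi and D.~Wajc. Improved online
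contention resolution for matchings and applications to the gig economy. EC 2022.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\bibitem{ST} D.~B.~Shmoys and \'E.~Tardos. An approximation algorithm for the
generalized assignment problem. \emph{Mathematical Programming} 62, 1993.

\bibitem{TY} Y.~Teng and Z.~Yang. Computational hardness of online stochastic
matching. arXiv:2611.23157, 2026.

\end{thebibliography}

\section*{Appendix: how we round a plan}

Here we prove Lemma~\ref{lem:round}. As in \cite{ST}, sort the edges at each
vertex by non-increasing probability. A \emph{prefix} at $\alpha$ is an initial
segment of this list.

\paragraph{Rounding to halves}
Take two variables $Z_{\alpha\beta},Z_{\beta\alpha}\in[0,1]$ for each edge
$\alpha\beta$. For each vertex $\alpha$ and each prefix $P$ at $\alpha$ require
\[
\sum_{\alpha\beta\in P}Z_{\alpha\beta}\le\lceil q(P)\rceil
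\qquad\text{and}\qquad
\sum_{\alpha\beta\in P}Z_{\beta\alpha}\le\lceil q(P)\rceil .
\]
The constraint matrix is the incidence matrix of a union of two laminar families,
so it is totally unimodular \cite{Sch}. The feasible point
$Z_{\alpha\beta}=Z_{\beta\alpha}=q_{\alpha\beta}$ can therefore be written, in
polynomial time, as a convex combination of integral feasible points. Sample one
of them and put $z_{\alpha\beta}=(Z_{\alpha\beta}+Z_{\beta\alpha})/2$. Then
$z_e\in\{0,\frac12,1\}$, $\E z_e=q_e$, and $z(P)\le\lceil q(P)\rceil$ for every
prefix. Put all edges with $z_e=1$ into $H$.

\paragraph{Rounding the halves}
At each vertex, pair the edges with $z_e=\frac12$ in sorted order: the first with
the second, the third with the fourth, and so on. Each such edge has at most one
partner at each endpoint, so the pairs link these edges into chains and cycles.
In each chain and each even cycle, put every second edge into $H$, choosing
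between the two possibilities by a fair coin.

For the odd cycles, go through the vertices one by one. At $\alpha$, consider the
odd cycles that contain a pair at $\alpha$ and have not been rounded yet. Mark
one pair at $\alpha$ in each of them. Sort these cycles by the positions of their
marked pairs and couple them consecutively, leaving at most one over. In each
couple, a fair coin decides which cycle contributes both edges of its marked pair
to $H$, and the other cycle contributes neither. Since the cycles are odd, this
extends uniquely to a choice of exactly one edge from each of their other pairs.

After this, every vertex meets at most one unrounded cycle. In each such cycle
call three consecutive edges \emph{exceptional}. Discard one of the three
uniformly at random, and round the rest of the cycle as a chain.

\paragraph{Probabilities}
Given $z$, an exceptional edge enters $H$ with probability $\frac13$, and any
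other edge with probability $z_e$. As $G$ is simple, a vertex meets at most two
exceptional edges. So $\xi_e=\frac12\pr{e\text{ is exceptional}}$ has the
required properties.

\paragraph{Degrees and loads}
An unmarked pair at $\alpha$ contributes at most one edge to $H$, and the two
marked pairs of a couple contribute two edges together. Hence the degree of
$\alpha$ is at most $\lceil\sum_{e\ni\alpha}z_e\rceil\le t_\alpha$. The couples
at $\alpha$ occupy disjoint intervals of its sorted list, so a prefix $P$ splits
at most one of them. Thus
\[
|H\cap P|\le\lceil z(P)\rceil+1\le q(P)+2 .
\]
Let $p_1\ge\dots\ge p_d$ be the probabilities at $\alpha$, let $p_{d+1}=0$, and
let $P_j$ be the prefix of length $j$. Then
\[
\lambda_\alpha=\sum_{j=1}^d(p_j-p_{j+1})\,|H\cap P_j|
\le\Lambda_\alpha+2p_1\le\Lambda_\alpha+2\theta ,
\]
which completes the proof.\qed

\end{document}
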